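\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb}
\usepackage[headings]{fullpage}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{itheo}{Theorem}
\renewcommand{\theitheo}{\Alph{itheo}}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Cp}{\mathbf{C}_p}
\newcommand{\Qpbar}{\overline{\mathbf{Q}}_p}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\at}{\tilde{\mathbf{A}}}
\newcommand{\atplus}{\tilde{\mathbf{A}}^+}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\Gal}{\mathrm{Gal}}
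\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Card}{\mathrm{Card}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\unr}{\mathrm{unr}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\Log}{\mathrm{L}_P}
\newcommand{\ubar}{\overline{u}}
\newcommand{\dcroc}[1]{[\![ #1 ]\!]}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{Iterated extensions and $p$-adic Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a finite extension of $\Qp$, and let $K_\infty$ be generated over $K$ by a backward orbit of a uniformizer under a lift of Frobenius $P(T) \in \OO_K\dcroc{T}$. Berger proved that when $K_\infty/K$ is Galois, it comes from a relative Lubin-Tate group. We drop the Galois hypothesis, and give a necessary and sufficient condition for the Galois closure of $K_\infty/K$ to be a $p$-adic Lie extension. Formal groups and Kummer theory do not account for all the cases. For instance, the splitting field over $\Qp$ of the iterates of $X^p+p$ is a Lie extension of dimension $2$, cut out by an extension of $\Qp$ by an unramified twist of $\Qp(p)$. The proof uses a formal group at the boundary of the unit disk, Sen's theory, and an invariant projective connection.
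\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $p$ be any prime and let $K$ be a finite extension of $\Qp$, with uniformizer $\pi$, residue field $k$, and valuation $v$ such that $v(\pi)=1$. Let $D$ be the open unit disk of $\Qpbar$. Fix a power $d>1$ of $\Card(k)$ and a series $P(T) \in T \cdot \OO_K\dcroc{T}$ congruent to $T^d$ modulo $\pi$. Starting from a uniformizer $u_0$ of $K$, choose $u_n \in D$ with $P(u_{n+1})=u_n$, and put $K_n=K(u_n)$ and $K_\infty=\cup_n K_n$. These are the \emph{Frobenius-iterate} extensions of Cais and Davis \cite{CD}. We say that $K_\infty/K$ is \emph{of Lie type} if the group of its Galois closure is a $p$-adic Lie group. Which Frobenius-iterate extensions are of Lie type?

The case where $K_\infty/K$ is itself Galois is understood. Its group is then an abelian Lie group (\cite{CD}, \cite{B14}), and Berger \cite[theorem A]{B16} proved that $K_\infty$ has finite index in the torsion field of a relative Lubin-Tate group, for $p$ odd, $K/\Qp$ Galois and $P$ a monic polynomial of degree $d$. Poyeton \cite{Poy} extended this to lifts of finite height of the field of norms, again for Galois extensions. In the non-Galois case, Cais and Liu point out in the introduction of \cite{CL} that the Galois closure is not understood in general. The standard examples of Lie type are Kummer extensions, for which $P=T^d$, and division towers of points of formal groups (see \cite{Oz} for Lubin-Tate groups). One could expect that there are no others. This turns out to be false, and we give the complete list.

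We need some notation. Let $\Lambda \subset D$ be the set of roots of the iterates of $P$. If $z \in D$, let $\deg_z P$ be the local degree of $P$ at $z$, and let
\[ m(z) = \prod_{n \geq 0} \deg_{P^{\circ n}(z)} P \in \ZZ_{\geq 1} \cup \{\infty\}. \]
Let $\delta \geq 1$ be the largest integer such that $\pi^\delta$ divides $P'(T)$. Consider the pairs $(\rho,i)$ where $0 \leq i < \log_p d$ and $\rho : K \to \Qpbar$ is an embedding that induces $x \mapsto x^{p^i}$ on $k$. As in \S 5 of \cite{B16}, each pair gives a twist of the backward orbit,
\[ u_n^{\rho,i} = \lim_{j \to +\infty} (P^\rho)^{\circ j}(u_{n+j}^{p^i}) \in \Cp \qquad (n \geq 0). \]
We call the pair \emph{special} if $u_0^{\rho,i} \in \Qpbar$. The pair $(\mathrm{Id},0)$ is special, and there are at most $\delta$ special pairs (corollary \ref{atmost}). Let $\Sigma \subset D$ be the set of the $\tilde\rho^{-1}(u_n^{\rho,i})$, where $(\rho,i)$ is special, $n \geq 0$, and $\tilde\rho \in \Gal(\Qpbar/\Qp)$ extends $\rho$.

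\begin{itheo}\label{thA}
The extension $K_\infty/K$ is of Lie type if and only if at least one of the following conditions holds.
\begin{enumerate}
\item[(a)] An iterate of $P$ is semiconjugate to an endomorphism of a formal group. That is, over the integers of a finite extension of $K$, there are a one-dimensional formal group $S$ of finite height, $[\varpi] \in \End(S)$ and a series $f$ of finite Weierstrass degree, with $f(0)=0$ and $P^{\circ N} \circ f = f \circ [\varpi]$ for some $N \geq 1$.
\item[(b)] There are $\delta$ special pairs, and there is an integer $m_0 \geq 1$ such that for all $z \in D \setminus \Sigma$ with $v(z)$ small enough, $m(z)=m_0$ if $z \in \Lambda$ and $m(z)=1$ if $z \notin \Lambda$.
\end{enumerate}
\end{itheo}

If $\delta=1$, the first half of (b) is automatic and $\Sigma$ is the set of iterated preimages of $u_0$, so that (b) only concerns the orbits of the critical points of $P$. If $P'(0)=0$, then $m=\infty$ on $\Lambda$, the integer $m_0$ plays no role, and we take $m_0=1$. Given $m_0$, let
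\[ \nu(z) = \begin{cases} m(z) & \text{if $z \notin \Lambda$,} \\ m(z)/m_0 & \text{if $z \in \Lambda$ and $P'(0) \neq 0$,} \\ 0 & \text{if $z \in \Lambda$ and $P'(0)=0$.} \end{cases} \]
The next theorem describes the fields. We write $G_M = \Gal(\Qpbar/M)$.

\begin{itheo}\label{thB}
In case (a), $K_\infty$ has finite index in a field $K'(z_0,z_1,\dots)$, where $K'/K$ is finite and the $z_n$ are points of $S$ with $[\varpi](z_{n+1})=z_n$.

In case (b), make an unramified extension of $K$ so that $d=\Card(k)$. For $n \gg 0$, the group $G_{K_n}$ acts continuously on $K$ by affine maps $a \mapsto \eta(g)a+x(g)$, and the stabilizer of $0$ is $G_{K_\infty}$. On an open subgroup of inertia we have $\eta = \chi_F^{\nu(u_0)}$, where $\chi_F$ is a Lubin-Tate character of a finite extension $F$ of $\Qp$.
\end{itheo}

When $K_\infty/K$ is Galois, this gives back the description of \cite{B16} up to finite extensions (remark \ref{galois}). Kummer extensions fall under (b), with $F=\Qp$ and $\nu(u_0)=1$. Here are two families of a different kind. Neither of them satisfies (a).

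\begin{itheo}\label{thC}
\begin{enumerate}
\item Let $c \neq -2$ be a uniformizer of $\Qp$, let $\beta \in p\ZZ_p$ be the fixed point of $X^p+c$, and let $x_0 \in \beta+p\ZZ_p^\times$. The iterated preimages of $x_0$ under $X^p+c$ generate a $p$-adic Lie extension of $\Qp$ if and only if $x_0=0$. This extension then has dimension $2$, and is cut out by a crystalline extension of $\Qp$ by an unramified twist of $\Qp(p)$.
\item Let $P=T^j(T-\pi)^{d-j}$, with $2 \leq j<d$ and $p \nmid j$, and let $u_0=\pi$. Then $K_\infty/K$ is of Lie type, and $K_\infty K^{\unr}/K_nK^{\unr}$ is abelian for $n \gg 0$.
\end{enumerate}
\end{itheo}

The sufficiency of (a) and (b) is proved in \S\ref{affine}. For the necessity, the starting point of \cite{B16} is not available, since the Galois group no longer acts through power series that commute with $P$. However, two elements of a Lie group that are close to $1$ almost commute, and we use this to interpolate their action near $u_n$. In the limit $n \to +\infty$ we obtain a formal group (\S\ref{boundary}). It controls the action of Galois on the element $u$ of Fontaine's ring $\atplus$ that lifts $\{u_n\}_{n \geq 0}$.

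\begin{itheo}\label{thD}
Suppose that $K_\infty/K$ is of Lie type, with Galois closure $L$, and let $\frg$ and $\frh$ be the Lie algebras of $\Gal(L/K)$ and $\Gal(L/K_\infty)$. There are a one-dimensional formal group $S$ over the integers of a finite unramified extension of $K$, an isomorphism $\alpha$ from $\frg/\frh$ onto the space of periods of $S$, and a nonzero $\tau \in \atplus$, such that $u$ is differentiable and $\nabla_\xi u = \tau \cdot \alpha(\xi)$ for all $\xi \in \frg$.
\end{itheo}

If $S$ is not isogenous to a relative Lubin-Tate group, Sen's theory leads to (a) (\S\ref{sen}). If it is, then $u$ can be differentiated three times, and its Schwarzian derivative yields a $P$-invariant projective connection on the disk, whose poles give (b) (\S\ref{proj}). This last step is modelled on the use of invariant differentials in the study of Latt\`es maps \cite{Mil}.

\section{Rings of periods}\label{rings}

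By Weierstrass preparation, $P^{\circ j}(T)-u_n$ is a unit times an Eisenstein polynomial over $K_n$. Hence $\OO_{K_n}=\OO_K[u_n]$, and for $n \geq 1$ the different of $K_n/K_{n-1}$ is generated by $P'(u_n)$, whose valuation is $\delta+O(d^{-n})$. Since $P \equiv T^d$, we have
\begin{equation}\label{close}
v(gu_{n+j}-u_{n+j}) \geq d^{-j} \quad \text{if $g \in G_{K_n}$.}
\end{equation}
Moreover, any integral series $Q \equiv T^d \bmod \pi$ is a contraction of the open unit disk:
\begin{equation}\label{contr}
v(Q(z)-Q(z')) \geq \min(d \cdot v(z-z'),1+v(z-z')).
\end{equation}

Let $\atplus = \OO_K \otimes_{W(k)} W(\OO_{\Cp^\flat})$ and $\at = \OO_K \otimes_{W(k)} W(\Cp^\flat)$. Let $\theta : \atplus \to \OO_{\Cp}$ be Fontaine's map, $\phi_p$ the Witt vector Frobenius, and $\phi$ the $\OO_K$-linear lift of $x \mapsto x^d$. By \cite[lemme 9.3]{Col}, there is a unique $u \in \atplus$ with $\phi(u)=P(u)$ and $\theta\phi^{-n}(u)=u_n$ for all $n$. Its stabilizer is $G_{K_\infty}$, and its reduction $\ubar \in \Cp^\flat$ has valuation $1$. The extension $K_\infty/K$ is strictly APF \cite{CDL}, with field of norms $k(\!(\ubar)\!)$. By \cite{Win}, this field has absolute Galois group $G_{K_\infty}$ and completed algebraic closure $\Cp^\flat$.

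For rational $r>0$, let $v_r(\sum \pi^i[b_i]) = \inf_i (i+rv(b_i))$. If $I \subset \mathopen]0,+\infty\mathclose[$ is a compact interval with rational endpoints, let $\BB_I$ be the completion of $\atplus[1/\pi,1/[\ubar]]$ for $\min_{r \in I} v_r$. By \cite{FF}, this is a principal ideal domain. We call its maximal ideals \emph{points}. The residue field $C_y$ of a point $y$ is an untilt of $\Cp^\flat$ over $K$, and the \emph{radius} of $y$ is $v([\ubar](y)) \in I$. The map $\phi$ gives an isomorphism $\BB_{dI} \to \BB_I$, and we define $\phi^n y$ by $b(\phi^n y)=(\phi^n b)(y)$. Its radius is $d^n$ times that of $y$.

A pair $(\rho,i)$ as in the introduction, but with any $i \in \ZZ$, defines the point $\rho \otimes \theta\phi_p^i$. These are the points \emph{above $\infty$}. We have $(gb)(g\rho,i)=g(b(\rho,i))$ for $g \in G_K$, and $u(\phi^{-n}(\rho,i))=u_n^{\rho,i}$ by \eqref{contr}. A point $y$ above $\infty$ is \emph{special} if $u(y)$ is algebraic over $K \subset C_y$, and we then write $Q_y \in \OO_K[T]$ for its minimal polynomial. Thus special pairs are $\phi$-orbits of special points, and $\Sigma$ is the set of roots of the $Q_y$, for $y$ special of radius $<d$.

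We may replace $P$ by $P^{\circ N}$, $u_n$ by $u_{Nn}$, and $K$ by its unramified extension $K'$ whose residue field has $d^N$ elements. This does not change $\atplus$, $u$, $\Lambda$ or $m$, and it multiplies both $\delta$ and the number of special pairs by $N$. It does not change $\Sigma$ near the boundary either, since $G_{K_\infty}$ permutes the special points and is transitive on the factors of $Q_y$ over $K'$. Being of Lie type, (a) and (b) are therefore unaffected. We call this \emph{passing to an iterate}, and \emph{we assume from now on that $d=\Card(k)$}.

We use the following facts, for which see \cite{FF} and \cite{KL}.
\begin{enumerate}
\item[(P1)] The map $\phi-1 : \BB_{[r,dr]} \to \BB_{[r,r]}$ is surjective, with kernel $K$.
\item[(P2)] The $[\ubar^i]$, $i \in \ZZ[1/p]$, form a topological basis of $\BB_I^{G_{K_\infty}}$ over $K$, orthogonal for each $v_r$ with $r \in I$.
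\item[(P3)] Let $b \in \BB_{[r,dr]}$ be nonzero, with $\phi(b)=\pi^j[x](1+z)b$ in $\BB_{[r,r]}$ and $v_r(z)>0$. Then $b$ has exactly $j$ zeroes of radius in $\mathopen]r,dr]$, counted with multiplicity.
\end{enumerate}
The first is the computation of the cohomology of the structure sheaf of the Fargues-Fontaine curve. The second says that the invariants are the ring $\BB_I$ of the tilt of $\widehat{K}_\infty$. The third is read off the Newton polygon of $b$.

Throughout, $r_0<1$ is a small radius, which we decrease finitely many times. For $r \leq r_0$, the element $P'(u)$ is of the form $\pi^\delta[x](1+z)$ with $v_r(z)>0$.

\section{Special points}\label{special}

\begin{lemm}\label{divides}
Let $y$ be a special point of radius $\leq r_0$. The zeroes of $Q_y(u)$ are the $G_{K_\infty}$-conjugates of $y$. Given $I$, the element $Q_y(u)$ divides $gu-u$ in $\BB_I$ for all $g \in G_{K_n}$ if $n \gg 0$.
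\end{lemm}

\begin{proof}
Let $z_n=u(\phi^{-n}y)$. We have $v(z_{n+1})=v(z_n)/d$ and $[K(z_{n+1}):K(z_n)] \leq d$. The normalized valuation of $z_n$ in $K(z_n)$ is therefore a nonincreasing sequence of positive integers, and once it is constant, these degrees equal $d$. After decreasing $r_0$, they equal $d$ for all $n \geq 0$.

If $y'$ is a zero of $Q_y(u)$, there is then a continuous $K$-embedding $C_y \to C_{y'}$ that sends $z_n$ to $u(\phi^{-n}y')$ for all $n$. Its tilt is an endomorphism of $\Cp^\flat$ that fixes $k(\!(\ubar)\!)$, hence an element of $G_{K_\infty}$, and it carries $y$ to $y'$.

The zeroes of $Q_y(u)$ are thus above $\infty$, and are fixed by an open subgroup of $G_K$. For $g$ in that subgroup, $Q_y(gu)$ and $Q_y(u)$ have the same divisor, so that $Q_y(u)$ divides $Q_y(gu)-Q_y(u)=(gu-u)q_g$. As $g \to 1$, $q_g$ tends to $Q_y'(u)$, which does not vanish at these zeroes. This proves the last claim, since $gu$ only depends on $gG_{K_\infty}$.
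\end{proof}

\begin{coro}\label{atmost}
There are at most $\delta$ special pairs.
\end{coro}

\begin{proof}
Take $dr \leq r_0$ and $g \in G_{K_n} \setminus G_{K_\infty}$ with $n \gg 0$. The element $Z=gu-u$ vanishes at all special points of radius in $\mathopen]r,dr]$. We have $\phi(Z)=(P'(u)+O(Z))Z$, and (P3) applies.
\end{proof}

The next lemma is a variant of the argument used in \S\S 4--5 of \cite{B16}. Let $\tilde K$ be the Galois closure of $K/\Qp$.

\begin{lemm}\label{classical}
Let $y=(\rho,i)$ be a point above $\infty$. Suppose that there is $c \geq 0$ such that, for every $G_K$-conjugate $y'$ of $y$,
\[ \sup_{g \in G_{K_{n+c}}} |(gu-u)(\phi^{-n}y')| \to 0 \quad \text{as $n \to +\infty$.} \]
Then there is $f \in \OO_{\tilde K}\dcroc{T}$ such that $u(\phi^{-n}y)=f(u_{n+c})$ for all $n \geq 0$. In particular, $y$ is special.
\end{lemm}

\begin{proof}
Let $R$ be the ring of those $b \in \atplus$ such that $\sup_{g \in G_{K_{n+c}}} |(g-1)\theta\phi^{-n}(b)| \to 0$. It contains $\OO_K\dcroc{\phi^{-c}(u)}$, and $R \cap \pi\atplus=\pi R$. If $b \in R$, the Ax-Sen-Tate theorem \cite{Ax} gives $\theta\phi^{-n}(b) \in \OO_K[u_{n+c}]+\pi\OO_{\Cp}$ for $n \gg 0$. The reduction of $b$ then lies in $k[\ubar^{1/d^c}]+\ubar^{d^n}\OO_{\Cp^\flat}$ for all $n \gg 0$, and so in $k\dcroc{\ubar^{1/d^c}}$. Successive approximations give $R=\OO_K\dcroc{\phi^{-c}(u)}$.

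Write $(\rho \otimes \phi_p^i)(u)=\sum_j e_j \otimes b_j$ in $\OO_{\tilde K} \otimes_{\OO_K} \atplus$, where $\{e_j\}$ is a basis of $\OO_{\tilde K}$ over $\OO_K$. For $\gamma,g \in G_K$, we have $(gu)(\phi^{-n}\gamma y)=\sum_j \gamma(e_j) \cdot g\theta\phi^{-n}(b_j)$. The matrix $(\gamma(e_j))$, with $\gamma \in \Gal(\tilde K/K)$, is invertible over $\tilde K$. Hence each $b_j$ is in $R$, and the lemma follows.
\end{proof}

\section{Affine structures}\label{affine}

In this {\S}, we prove that each of (a) and (b) implies that $K_\infty/K$ is of Lie type.

\begin{prop}\label{suffa}
If (a) holds, then $K_\infty/K$ is of Lie type, and the first assertion of theorem \ref{thB} holds.
\end{prop}

\begin{proof}
Let $K'/K$ be a finite extension over which $S$, $[\varpi]$, $f$ and the $s$ points of $f^{-1}(u_0)$ are defined. Since $f : D \to D$ is surjective, each root of $P^{\circ Nn}(T)=u_0$ is of the form $f(z)$ with $[\varpi^n](z) \in f^{-1}(u_0)$. The Galois group over $K'$ of all these $z$ is a closed subgroup of $(T_pS)^s \rtimes \mathrm{GL}(T_pS)$. By compactness, we can choose $z_n \in f^{-1}(u_{Nn})$ with $[\varpi](z_{n+1})=z_n$, and $[K'(z_n):K_{Nn}]$ is bounded.
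\end{proof}

Now assume (b). If $P'(0) \neq 0$, let $\Log=\lim P^{\circ n}/P'(0)^n$ be Lubin's logarithm \cite{Lub}, and let $w=(\Log')^{m_0}/\Log^{m_0-1}$ and $c_w=P'(0)$. If $P'(0)=0$, let $c_w=\deg_0 P$ and
\[ w = \lim_{n \to +\infty} \frac{(P^{\circ n})'}{c_w^n P^{\circ n}} = \frac{1}{T} \prod_{n \geq 0} \Bigl(\frac{TP'}{c_wP}\Bigr) \circ P^{\circ n}. \]
In both cases $w$ is meromorphic on $D$, and
\begin{equation}\label{weq}
(P')^{m_0} \cdot (w \circ P) = c_w w, \qquad \ord_z w = m_0(\nu(z)-1).
\end{equation}
By (b), we can assume that the zeroes and poles of $w$ of valuation $\leq r_0$ lie in $\Sigma$. Let $I=[r,dr]$ with $dr \leq r_0$.

\begin{prop}\label{suffb}
If (b) holds, then $K_\infty/K$ is of Lie type, and for $n \gg 0$ there is an affine action $a \mapsto \eta(g)a+x(g)$ of $G_{K_n}$ on $K$ in which $0$ has stabilizer $G_{K_\infty}$. There is $t \in \BB_I$, whose zeroes are simple and are the special points, such that $\phi(t)=P'(u)t$ and
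\begin{equation}\label{etaper}
g(t^{m_0}w(u))=\eta(g)^{m_0} \cdot t^{m_0}w(u) \quad \text{for $g \in G_{K_n}$.}
\end{equation}
\end{prop}

\begin{proof}
Let $g \in G_{K_n}$ and $Z=gu-u$. On the annulus $v(T) \in I$, the function $w$ is a unit times a product of powers of the $Q_y$. By lemma \ref{divides}, $Z/Q_y(u) \in \BB_I$. Since ideals of $\BB_I$ are closed, this quotient tends to $0$ as $n \to +\infty$, uniformly in $g$. Hence $w(u+sZ)/w(u)=1+\sum_{i \geq 1} c_is^i$ with $c_i \in \BB_I$ and $|c_i| \leq \epsilon^i$, where $\epsilon$ is as small as we like. We can therefore define
\[ J_g(s)=\Bigl(\frac{w(u+sZ)}{w(u)}\Bigr)^{1/m_0}, \qquad X(g)=Z\int_0^1 J_g(s)\,ds \in \BB_I, \]
where the integral is taken term by term and is a unit of $\BB_I$. Thus $X(g)$ is the integral from $u$ to $gu$ of the form $(w(T)/w(u))^{1/m_0}dT$. The change of variable $T \mapsto P(T)$ with \eqref{weq}, and the additivity of the integral, give
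\[ \phi(X(g))=P'(u)X(g), \qquad X(gg')=X(g)+J_g(1) \cdot g(X(g')). \]

The element $X(g)$ vanishes at the special points, and it is zero exactly when $g \in G_{K_\infty}$. As there are $\delta$ special pairs, (P3) shows that a nonzero solution of $\phi(t)=P'(u)t$ that vanishes at the special points has simple zeroes there and no other zeroes. By (P1), these solutions form a line $K \cdot t$. Write $X(g)=x(g)t$. Taking $g'$ with $x(g') \neq 0$ shows that $J_g(1)g(t)=\eta(g)t$ with $\eta(g) \in K^\times$. This gives \eqref{etaper} and $x(gg')=x(g)+\eta(g)x(g')$, and hence the continuous affine action.

The kernel of this action is contained in $G_{K_\infty}$ and has finitely many conjugates in $G_K$. The quotient of $G_K$ by their intersection is a Lie group.
\end{proof}

\section{A formal group at the boundary}\label{boundary}

From here until the end of \S\ref{proj}, we assume that $K_\infty/K$ is of Lie type. Let $L/K$ be any $p$-adic Lie extension containing $K_\infty$. Put $G=\Gal(L/K)$, $H_n=\Gal(L/K_n)$ and $H=\Gal(L/K_\infty)$. Let $G_0$ be a uniform open normal subgroup of $G$ and $G_n=G_0^{p^n}$, so that $[G_n,G_l] \subset G_{n+l}$. Let $e=v(p)$. After passing to an iterate, $b=\delta/e$ is an integer.

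\begin{lemm}\label{filt}
There is $c$ such that $G_{bn+c} \subset H_n \subset G_{bn-c}H$ for $n \gg 0$.
\end{lemm}

\begin{proof}
Let $G^s$ be the upper ramification filtration. By Sen's theorem \cite{S72}, $G^{en+C} \subset G^0 \cap G_n \subset G^{en-C}$ for some $C$. Since $G=G^0H$, we also have $G_{n+C} \subset (G^0 \cap G_n)H$ for $C$ large. It is thus enough to show that $G^{\delta n+C} \subset H_n \subset G^{\delta n-C}H$ for $C$ large.

The set $\{z : v(P^{\circ j}(z)-u_0) \geq s+1\}$ is a finite union of disks. Let $\{v(z-u_j) \geq \rho_j\}$ be the one that contains $u_j$. By the definition of the Herbrand function (see the appendix of \cite{Del}), the conjugates of $u_j$ in this disk form its $G^s$-orbit. We have $\rho_0=s+1$ and $\rho_{j-1}=\min_i(v(a_i)+i\rho_j)$, where $P(u_j+Z)-u_{j-1}=\sum a_iZ^i$. Choose $C_0$ larger than every $v(P'(u_j))$ with $j \geq 1$. Then:
\begin{itemize}
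\item $\rho_j \geq \rho_{j-1}-v(P'(u_j))$, and if $\rho_j \geq C_0$, then equality holds and $P$ is injective on the disk around $u_j$;
\item $\rho_{j-1} \geq \min(1+\rho_j,d\rho_j)$.
\end{itemize}
Recall that $\sum_{j=1}^n v(P'(u_j))=\delta n+O(1)$. If $s=\delta n+C$, we get $\rho_j \geq C_0$ for all $j \leq n$, so that $G^s$ fixes $u_n$. If $s=\delta n-C$, we get $\rho_n \leq 1$, and then $\rho_{n+j} \leq d^{-j}$. By \eqref{close}, $H_n \subset G^sH_{n+j}$ for all $j$, so that $H_n \subset G^sH$.
\end{proof}

Let $P_l(Z)=P^{\circ l}(u+Z)-P^{\circ l}(u) \in \atplus\dcroc{Z}$. It lies in $(\pi,Z)^l$. The ring $\at$ is a complete discrete valuation ring, and $P'(u+Z)/\pi^\delta$ is a unit of $\at\dcroc{Z}$. The limit $\ell(Z)=\lim_l P_l(Z)/P_l'(0)$ therefore exists coefficientwise, with
\[ \ell'(Z)=\prod_{l \geq 0} \frac{P'(\phi^l(u)+P_l(Z))}{P'(\phi^l(u))} \in \at\dcroc{Z}^\times, \qquad \phi^l(\ell) \circ P_l=P_l'(0) \cdot \ell. \]
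Let $\calF(Y,Z)=\ell^{-1}(\ell(Y)+\ell(Z))=\sum_i c_i(Y)Z^i$. By Taylor's formula, $c_i$ is a linear combination of the $(\ell'(Y)^{-1}d/dY)^j(Y)$ with $j \leq i$, so that $c_i \in \at\dcroc{Y}[1/\pi]$. We will show that $\calF$ is integral.

Fix a nonprincipal ultrafilter on $\ZZ_{\geq 0}$. If $M$ is a complete valued field, let $M^*$ be the complete valued field of bounded sequences in $M$, modulo those that tend to $0$ along the ultrafilter. A \emph{place} $y$ of radius $r$ is either a point of radius $r$, or the valuation $v_r$. In the second case $C_y$ is the completed fraction field of $\atplus$, $a(y)$ is the image of $a$, and we still write $a(\phi^{-n}y)$ for $(\phi^{-n}a)(y)$. Since $\atplus/(\pi,[\ubar])=\OO_{\Cp}/\pi$, we have for $a \in \atplus$
\begin{equation}\label{transfer}
v(a(y)) \geq \min(1,r) \cdot \min(1,v(\theta(a))).
\end{equation}
For $j \in \ZZ$, the map $a \mapsto (a(\phi^{-n-j}y))_n$ sends $\atplus[1/[\ubar]]$ to the ring of integers of $C_y^*$. It extends by $\pi$-adic continuity to an isometric embedding $\iota_{y,j} : \at \to C_y^*$, and $\iota_{y,j-1}=\iota_{y,j} \circ \phi$. We apply these maps to power series coefficientwise.

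Let $\calG$ be the group of sequences $\bg=(g_n)$ in $G$ such that, for some $c$, $g_n \in G_{bn-c}$ for all $n \gg 0$. Put
\[ z_{y,j}(\bg)=\bigl((g_nu-u)(\phi^{-n-j}y)\bigr)_n \in C_y^*. \]
This has positive valuation by lemma \ref{filt}, \eqref{close} and \eqref{transfer}, and $z_{y,j-1}=\iota_{y,j}(P_1)(z_{y,j})$. For $y=\theta$, we have $z_{\theta,j}(\bg)=(g_nu_{n+j}-u_{n+j})_n$, which is zero for $j \ll 0$.

\begin{prop}\label{integral}
The group law $\calF$ has coefficients in $\at$, and for $\bg,\bg' \in \calG$ we have $z_{\theta,j}(\bg'\bg)=\iota_{\theta,j}(\calF)(z_{\theta,j}(\bg),z_{\theta,j}(\bg'))$.
\end{prop}

\begin{proof}
The proof is the same for all $j$, so we take $j=0$ and drop the indices. Let $\Lambda^*$ be the set of the $z(\bg)$. By lemma \ref{filt}, and the factorization of $P^{\circ l}(u_n+Z)-u_{n-l}$ over its $d^l$ roots, $\Lambda^*$ is the union of the sets of roots of the $\iota(P_l)$. These roots are simple, since $P_l'/\pi^{\delta l}$ is a unit. An integral series that vanishes on $\Lambda^*$ is thus divisible by every $\iota(P_l)$, and is zero. The $d^l-1$ nonzero roots of $\iota(P_l)$ have total valuation $\delta l$, so that $\Lambda^*$ has elements of arbitrarily small valuation.

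Fix $\bg \in \calG$. By lemma \ref{filt}, there is $N$ such that $[G_N,g_n]$ acts trivially on the conjugates of $u_n$ for all $n \gg 0$. Then $G_N \cap H_n$ fixes $g_nu_n$, so that $g_nu_n \in K'K_n$ with $K'=L^{G_N}$. Let $n'=\lfloor n/2 \rfloor$, and let $\mathfrak{d}_n$ be the different of $K'K_{n'}/K_{n'}$. As $K_\infty$ is deeply ramified, $v(\mathfrak{d}_n) \to 0$ (\cite[\S 2]{CG}). We have
\[ \mathfrak{d}_n \cdot \OO_{K'K_n} \subset \OO_{K'K_{n'}} \cdot \OO_{K_n} = \OO_{K'K_{n'}}[u_n], \]
so that $g_nu_n=\Phi_n(u_n)$ for a polynomial $\Phi_n$ with coefficients in $\mathfrak{d}_n^{-1}$. The sequence $\Phi_n(u_n+Z)-u_n$ defines an integral series $\Psi(Z)$ over $\Cp^*$.

If $\bg' \in \calG$, then $g'_n$ fixes $K'K_{n'}$ for $n \gg 0$, so that $\Phi_n(g_n'u_n)=g_n'g_nu_n$. Therefore
\begin{equation}\label{psi}
\Psi(z(\bg'))=z(\bg'\bg).
\end{equation}
Choose $l$ such that $g_n$ fixes $u_{n-l}$ for $n \gg 0$. By \eqref{psi}, $\iota(P_l) \circ \Psi-\iota(P_l)$ vanishes on $\Lambda^*$, and so it is zero. Hence $\iota(\ell) \circ \Psi=\iota(\ell)$, with $\Psi(0)=z(\bg)$. The formal series $\sum_i \iota(c_i)(z(\bg))Z^i$ satisfies the same equation and has the same constant term. As $\iota(\ell')$ has no zero, this series is $\Psi$.

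It follows that $\iota(c_i)$ takes integral values on $\Lambda^*$. The series $c_i$ attains its Gauss norm, which is thus the limit of $|\iota(c_i)(z)|$ as $v(z) \to 0$. So $c_i \in \at\dcroc{Y}$, and \eqref{psi} is the required formula.
\end{proof}

The series $P_1$ is a homomorphism $\calF \to \phi(\calF)$. The group $\calF$ has infinitely many torsion points, namely the roots of the $P_l$, so that its height $h$ is finite.

\begin{prop}\label{constant}
After passing to an iterate, $d=p^{hb}$, and there are a formal group $S$ over $\OO_K$ and an isomorphism $\eps : S \to \calF$ over $\at$ such that, with $\varpi=p^b$, we have $[\varpi](Z) \equiv Z^d \bmod \pi$ and
\begin{equation}\label{epseq}
\phi(\eps) \circ [\varpi]=P_1 \circ \eps.
\end{equation}
All the endomorphisms of $S$, over $\at$ or over $\OO_{\Cp}$, are defined over $\OO_K$.
\end{prop}

\begin{proof}
Passing to an iterate does not change $\calF$, so we can assume that $d=p^{hb'}$ for an integer $b'$. Let $\Gamma$ be the formal group over $\mathbf{F}_p$ with $[p](Z)=Z^{p^h}$, and let $\Gamma_x$ be its universal deformation \cite{LT}. Since $\Cp^\flat$ is algebraically closed, there is an isomorphism $\eps : \Gamma_x \to \calF$ for some $x \in (\pi\at)^{h-1}$. The isogeny $\phi(\eps)^{-1} \circ P_1 \circ \eps : \Gamma_x \to \Gamma_{\phi(x)}$ lifts $Z^d=[p^{b'}]$. All the $\phi^n(x)$ therefore have the same image under the period map of \cite[\S 23]{HG}. This map is \'etale, so its fibers meet a closed polydisk in finite sets. Hence $\phi^N(x)=x$ for some $N$.

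After passing to a further iterate, $S=\Gamma_x$ is defined over $\OO_K$. An endomorphism of $S$ is determined by its reduction, so the isogeny above is $[p^{b'}]$. Comparing linear terms gives $b'=b$. The last claim holds because the endomorphisms of $\Gamma$ are defined over $\mathbf{F}_{p^h} \subset k$.
\end{proof}

Let $F=\End(S)[1/p]$, viewed as a subfield of $K$, and let $h_F=h/[F:\Qp]$. The element $\tau=\eps'(0) \in \at^\times$ satisfies
\begin{equation}\label{taueq}
\varpi\phi(\tau)=P'(u)\tau.
\end{equation}
Each successive Teichm\"uller coefficient of $\tau$ is thus a root of a monic polynomial over $\OO_{\Cp^\flat}$, and $\tau \in \atplus$. We can assume that $\tau$ has no zero of radius $\leq r_0$. Since $G_{K_\infty}$ fixes $\calF$, there is a character $\chi : G_{K_\infty} \to \mathrm{Aut}(S) \subset F^\times$ with $g(\eps)=\eps \circ [\chi(g)]$ and $g(\tau)=\chi(g)\tau$.

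\section{The derivative of $u$}\label{deriv}

We view $V_pS$ as the group of sequences $w=(w_j)_{j \in \ZZ}$ of points of $S$, with $[\varpi](w_{j+1})=w_j$ and $w_j=0$ for $j \ll 0$. As in \S\ref{rings}, there is a unique $\tilde w \in \atplus$ with $\phi(\tilde w)=[\varpi](\tilde w)$ and $\theta\phi^{-j}(\tilde w)=w_j$. The period $\per(w)=\log_S(\tilde w)$ lies in every $\BB_I$ and in $K \otimes_{W(k)} \BB_{\mathrm{cris}}^+$. The map $\per$ is injective, $F$-linear and $G_K$-equivariant. Let $V$ be its image, on which $\phi=\varpi$. By \cite{Tate}, $V$ is irreducible under every open subgroup of $G_K$, with commutant $F$.

For $\bg \in \calG$, let $w_j(\bg)=\iota_{\theta,j}(\eps)^{-1}(z_{\theta,j}(\bg))$. By \eqref{epseq}, these points form a sequence as above. They are torsion points, so they lie in $\Qpbar \subset \Cp^*$. By proposition \ref{integral}, we get a homomorphism $w : \calG \to V_pS$. By the description of $\Lambda^*$, every torsion point of $S$ is of the form $w_0(\bg)$.

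\begin{prop}\label{limit}
If $\bg \in \calG$, then $\varpi^{-n}(g_nu-u)$ tends to $\tau \cdot \per(w(\bg))$ in $\BB_I$ along the ultrafilter. Moreover, for every place $y$ and $j \in \ZZ$, with $w=w(\bg)$,
\begin{equation}\label{zyj}
z_{y,j}(\bg)=\iota_{y,j}(\eps)(\tilde w(\phi^{-j}y)).
\end{equation}
\end{prop}

\begin{proof}
For $y=\theta$, \eqref{zyj} is the definition of $w$. In general, choose $N$ with $\phi^{-j}(\tilde w)^N \in (\pi,[\ubar])$, a polynomial $\eps_1$ over $\atplus[1/[\ubar]]$ congruent to $\eps$ modulo $(\pi,Z^N)$, and $c$ with $[\ubar]^c\eps_1 \in \atplus[Z]$. Apply \eqref{transfer} to the elements
\[ \phi^{-n-j}([\ubar]^c) \cdot \bigl(\phi^{-n-j}(g_nu-u)-\phi^{-n-j}(\eps_1)(\phi^{-j}\tilde w)\bigr) \in \atplus. \]
We find that the difference of the two sides of \eqref{zyj} has valuation $\geq \min(1,r)$, for every $j$. Each side for $j-1$ is the image under $\iota_{y,j}(P_1)$ of the same side for $j$. By \eqref{contr}, the two sides are equal.

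Now let $y$ be one of the valuations $v_r$, and fix $j \gg 0$. Put $x=u(\phi^{j-n}y)$ and $Z=(g_nu-u)(\phi^{j-n}y)$. Since $\varpi^{n-j}$ divides $(P^{\circ (n-j)})'$, Taylor's formula and \eqref{taueq} give
\[ \frac{(g_nu-u)(y)}{\varpi^n} = \frac{P^{\circ (n-j)}(x+Z)-P^{\circ (n-j)}(x)}{\varpi^n} = \varpi^{-j}\Bigl(\frac{\tau(y)}{\tau(\phi^{j-n}y)}Z+O(|Z|^2)\Bigr), \]
uniformly in $n$ and $j$, as long as $Z$ is small. We have $\tilde w(\phi^jy)=\varpi^j\per(w)(y)+O(|\varpi|^{2j})$. By \eqref{zyj}, the left side therefore defines the element $\tau(y)\per(w)(y)+O(|\varpi|^j)$ of $C_y^*$. Let $j \to +\infty$, and take for $r$ the two endpoints of $I$.
\end{proof}

Let $W$ be a $p$-adic Banach space on which $G$ acts continuously by isometries. A continuous cocycle $c$ from an open subgroup of $G$ to $W$ is \emph{differentiable} if $c(\exp\xi)=dc(\xi)+o(|\xi|)$ for some linear map $dc : \frg \to W$. A vector $z$ is differentiable if $g \mapsto gz-z$ is, and we then write $\nabla_\xi z$ for $dc(\xi)$. The usual rules for products and analytic functions apply, and $g\nabla_\xi z=\nabla_{\Ad(g)\xi}(gz)$.

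\begin{lemm}\label{second}
If $\sup_{g,g' \in G_n}|(g-1)c(g')|=o(|p^n|)$, then $c$ is differentiable.
\end{lemm}

\begin{proof}
If $g \in G_n$, then $c(g^p)=\sum_{i<p} g^ic(g)=pc(g)+o(|p^n|)$. Hence $p^{-n}c(\exp p^n\xi)$ converges uniformly near $0$, to a continuous function $dc(\xi)$ with $c(\exp\xi)-dc(\xi)=o(|\xi|)$. This function is additive, because $\exp(p^n\xi)\exp(p^n\zeta) \in \exp(p^n(\xi+\zeta))G_{2n}$ for $\xi$ and $\zeta$ near $0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thD}]
Since $w$ is a homomorphism, proposition \ref{limit} shows that $p^{-bn}(g_n'-1)(g_n-1)u \to 0$ along the ultrafilter. This holds for all $\bg,\bg' \in \calG$ and all ultrafilters, so $u \in \BB_I^{G_L}$ is differentiable by lemma \ref{second}. We have $\nabla_\xi u=\tau\alpha(\xi)$, where $\alpha(\xi)=\per(w(\bg))$ for $g_n=\exp(p^{bn}\xi)$.

For an arbitrary $\bg \in \calG$, we get $\per(w(\bg))=\alpha(\xi)$, where $\xi$ is the limit of $p^{-bn}\log g_n$ along the ultrafilter. The image of $\alpha$ is thus a subspace of $V \simeq V_pS$ that maps onto $V_pS/T_pS$, and so it is $V$. The kernel of $\alpha$ contains $\frh$. Finally $\dim \frg/\frh=h$, by lemma \ref{filt} and the formula $[G:H_n]=p^{hbn}$.
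\end{proof}

\section{Sen's operator}\label{sen}

In this {\S}, we assume that $h_F \geq 2$ and we prove (a). We enlarge $L$ so that it contains $\tilde K$, $\mu_{p^\infty}$ and the torsion points of $S$. Then $G$ acts on $V$, and $\chi$ factors through $H$ by theorem \ref{thD}. Let $\lambda=\log\chi_{\cyc}$, which we also view as a linear form on $\frg$.

We recall some results of \cite{S80}. There is a $G_K$-invariant element $\Theta \in \frg \otimes \widehat{L}$ that acts as Sen's operator on every representation of $G$. The Lie algebra of inertia is the smallest $\Qp$-subspace of $\frg$ whose $\widehat{L}$-span contains $\Theta$. If $\varrho : G \to \mathrm{GL}_s(\Qp)$ is faithful, there is $M \in \mathrm{GL}_s(\widehat{L})$ such that $\varrho(g)g(M)=\exp(\lambda(g)\Theta)M$ for $g$ near $1$.

For locally analytic vectors, the following lemma is due to Berger and Colmez \cite{BC}.

\begin{lemm}\label{kills}
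If $z \in \widehat{L}$ is differentiable, then $\nabla_\Theta z=0$.
\end{lemm}

\begin{proof}
We have $\nabla_\xi M=(\lambda(\xi)\Theta-\xi)M$, so the common kernel of the differentials of the entries of $M$ is contained in $\widehat{L} \cdot \Theta$. If $\nabla_\Theta z \neq 0$, then $\lambda$ is an $\widehat{L}$-linear combination of these differentials and of that of $z$. Let $\epsilon>0$. Approximating the coefficients by elements of $L$, we find $a \in \widehat{L}$ such that
\[ |(g-1)a-\lambda(g)| \leq \epsilon|p^n| \quad \text{for all $g \in G_n$ and $n \gg 0$.} \]
Let $L_n=L^{G_n}$, and let $C$ denote constants independent of $n$ and $\epsilon$. By \cite{Ax}, there is $a' \in L_n(\mu_{p^l})$, for some $l \geq n$, with $|a-a'| \leq C\epsilon|p^n|$. The different of $L_n/K$ has valuation $\leq en+C$ by \cite{S72}, and that of $K(\mu_{p^l})/K$ has valuation $\geq el-C$. The extension $L_n(\mu_{p^l})/L_n$ therefore has a different of valuation $\geq e(l-n)-C$, and its degree is $\leq Cp^{l-n}$. Its normalized trace thus has norm $\leq C$. Applying it to $(g-1)a'-\lambda(g)$ gives $|\lambda(g)| \leq C\epsilon|p^n|$ for all $g \in G_n$, which is false for small $\epsilon$.
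\end{proof}

The Hodge-Tate weights of $V$ are $1,0,\dots,0$. Let $V_1 \subset V \otimes \Cp$ be the line of weight $1$, which is the image of $\Theta$.

\begin{lemm}\label{htline}
We have $\alpha(\Theta) \in V_1$.
\end{lemm}

\begin{proof}
Let $y$ be a point above $\infty$, of radius $\leq r_0$. Evaluation at $y$ commutes with an open subgroup of $G$, so $u(y) \in \widehat{L}$ is differentiable. By lemma \ref{kills} and theorem \ref{thD}, $\alpha(\Theta)$ is killed by the linear form $\mathrm{ev}_y$ on $V \otimes \Cp$. Since $\phi=\varpi$ on $V$, this is true for all $y$ above $\infty$.

Write $\per=\sum e_j \otimes \omega_j$, where $\{e_j\}$ is a basis of $K$ over $W(k)[1/p]$ and the $\omega_j$ are in $\Hom_{G_K}(V_pS,\BB_{\mathrm{cris}}^+)$. This isocrystal has dimension $h$ and slope $1/h$, so it is simple and is spanned by the $\phi_p^i\omega_j$. The forms $\mathrm{ev}_{(\rho,i)}=\sum_j \rho(e_j)\theta\phi_p^i\omega_j$ have the same $\Cp$-span as the $\theta\phi_p^i\omega_j$. They therefore span $\Hom_{G_K}(V,\Cp) \otimes_K \Cp$, which is the orthogonal of $V_1$.
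\end{proof}

\begin{prop}\label{finite}
The character $\chi$ has finite image on inertia.
\end{prop}

\begin{proof}
For $\xi,\zeta \in \frg$, let $T(\xi,\zeta)=\xi \cdot \alpha(\zeta)-\zeta \cdot \alpha(\xi)-\alpha([\xi,\zeta]) \in V$. If $g \in H$, then $\alpha(\Ad(g)\zeta)=\chi(g) \cdot g\alpha(\zeta)$ by theorem \ref{thD}. Hence $T(\xi,\zeta)=-d\chi(\xi)\alpha(\zeta)$ for $\xi \in \frh$. Next, $\Theta$ and $V_1$ are invariant under the diagonal action of $G_K$. Applying $g$ to the coefficients in lemma \ref{htline} gives $(g \otimes 1)\alpha(\Ad(g^{-1})\Theta) \in V_1$ for all $g \in G$. By differentiating, and since $\Theta \cdot V \subset V_1$, we get
\begin{equation}\label{torsion}
T(\Theta,\zeta) \in V_1 \quad \text{for all $\zeta \in \frg$.}
\end{equation}

Let $\kappa : \frg \to F$ be a $\Qp$-linear extension of $d\chi$. The alternating map $T_\kappa(\xi,\zeta)=T(\xi,\zeta)+\kappa(\xi)\alpha(\zeta)-\kappa(\zeta)\alpha(\xi)$ factors through $V \times V$. For $U \in \End_{\Qp}(V)$, let $\Tr_F(U) \in F$ be the trace of the $F$-linear part of $U$. If we add $\gamma \circ \alpha$ to $\kappa$, with $\gamma \in \Hom_{\Qp}(V,F)$, then the form $a \mapsto \Tr_F T_\kappa(a,\cdot)$ changes by $h_F\gamma-\gamma_F$, where $\gamma_F$ is the $F$-linear part of $\gamma$. Since $\gamma \mapsto \gamma_F$ is a projector and $h_F \geq 2$, we can choose $\kappa$ such that this form is zero.

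Let $U=T_\kappa(\alpha(\Theta),\cdot)-\kappa(\Theta)$, an endomorphism of $V \otimes \Cp$. We have $\Tr_F(U)=-h_F\kappa(\Theta)$ in $F \otimes \Cp$, and the image of $U$ lies in $V_1$ by \eqref{torsion} and lemma \ref{htline}. If $\alpha(\Theta)=0$, then $U=-\kappa(\Theta)$ has rank $\leq 1<h_F$, so $\kappa(\Theta)=0$. Otherwise $\alpha(\Theta)$ spans $V_1$, and $U(\alpha(\Theta))=-\kappa(\Theta)\alpha(\Theta)$. Then $\Tr_F(U)=-e_1\kappa(\Theta)$, where $e_1$ is the primitive idempotent of $F \otimes \Cp$ that fixes $V_1$. So $(h_F-e_1)\kappa(\Theta)=0$, and again $\kappa(\Theta)=0$. By Sen's theorem, $\kappa$ vanishes on the Lie algebra of inertia.
\end{proof}

\begin{theo}\label{casea}
If $h_F \geq 2$, then (a) holds.
\end{theo}

\begin{proof}
Let $\gamma$ be the inverse of the value of $\chi$ at a lift of Frobenius. By Lang's theorem, there is an invertible series $\eps_0$ over the integers of $\widehat{K^{\unr}}$ with $\phi(\eps_0)=[\gamma] \circ \eps_0$. Replace $S$ by its conjugate under $\eps_0$, which is defined over $\OO_K$, and replace $\eps$ by $\eps \circ \eps_0$ and $\varpi$ by $\varpi/\gamma$. Then \eqref{epseq} and \eqref{taueq} still hold, and by proposition \ref{finite}, $\chi$ now has finite order $N$.

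Let $\mathbf{A}$ be the closure of $\OO_K\dcroc{u}[1/u]$ in $\at$. The solutions of \eqref{taueq} lie in the completed maximal unramified extension of $\mathbf{A}$. As $\tau^N$ is fixed by $G_{K_\infty}$, it lies in $\mathbf{A} \cap \atplus=\OO_K\dcroc{u}$. Write $\tau^N=q(u)$, so that $\varpi^N \cdot q \circ P=(P')^Nq$. The function $\mu(z)=1-\ord_z(q)/N$ is at most $1$, equals $1$ outside a finite set, and satisfies
\[ \mu(z)=\deg_zP \cdot \mu(P(z)). \]
In particular $\mu(z)=m(z)$ for $z \notin \Lambda$, so all critical points of $P$ lie in $\Lambda$. If $\Lambda=\{0\}$, then $P/T^d$ and $P'/\pi^\delta T^{d-1}$ are units, so that $\delta=v(d)=h\delta$ and $h=1$. This is excluded, so every $z \in D$ has infinitely many iterated preimages. One of them has $\mu=1$, and hence $n_z=1/\mu(z)$ is a positive integer.

Let $E=\mathrm{Frac}(\OO_K\dcroc{u})(\tau)$. It is stable under $\phi$, and it is cyclic over $\mathrm{Frac}(\OO_K\dcroc{u})$, with group induced by $G_{K_\infty}$. Let $R$ be the integral closure of $\OO_K\dcroc{u}$ in $E$, and let $\partial=\tau \cdot d/du$. Iterating the equation for $q$ gives $\ell'(Z)^N=q(u)/q(u+Z)$. Since $\ell \circ \eps=\tau\log_S$, we get
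\[ u+\eps(Z)=\sum_{j \geq 0} \partial^j(u) \cdot \log_S(Z)^j/j!. \]
The coefficients of $\eps$ therefore lie in $E$, and we claim that they lie in $R$. They are integral at $\pi$, since all their conjugates are in $\at$. At $z \in D$, let $s=(u-z)^{1/n_z}$. Each branch of $\tau$ is $s^{n_z-1}$ times a unit of $\Qpbar\dcroc{s}$, so $\partial$ is a unit times $d/ds$, and the $\partial^j(u)$ have no pole. This proves the claim.

Let $\mathrm{sp} : R \to \Qpbar$ be given by $s=0$ on a branch at $z=0$, and let $f=\mathrm{sp}(\eps)$. This series has integral coefficients in a finite extension of $K$, and $f \neq 0$ since $\mathrm{sp}(\partial^{n_0}u) \neq 0$. The maps $\mathrm{sp} \circ \phi$ and $\mathrm{sp}$ agree on $\OO_K\dcroc{u}$, so $\mathrm{sp} \circ \phi=\mathrm{sp} \circ g$ for some $g \in G_{K_\infty}$. Applying $\mathrm{sp}$ to \eqref{epseq} gives $P \circ f=f \circ [\chi(g)\varpi]$. The right side has the same Gauss norm as $f$. If that norm were $<1$, the left side would have a smaller one. Hence $f$ has finite Weierstrass degree.
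\end{proof}

\section{Projective connections}\label{proj}

In this {\S}, we assume that $h_F=1$ and we prove (b). Write $V=F \cdot \omega$. Over the integers of $\widehat{K^{\unr}}$, the group $S$ is isogenous to a Lubin-Tate group for $F$. Hence $\omega$ is a constant multiple of the Lubin-Tate period $t_F$, on which inertia acts by $\chi_F$. Its zeroes are simple, and are the points $(\rho,i)$ with $\rho|_F=\mathrm{Id}$ (\cite{Col}, \cite{FF}). By (P3), they form $\delta$ orbits under $\phi$.

\begin{lemm}\label{zeroes}
The zeroes of $\omega$ satisfy the hypothesis of lemma \ref{classical}. They are exactly the special points, and there are $\delta$ special pairs.
\end{lemm}

\begin{proof}
Let $y$ be a zero of $\omega$. If $w \in T_pS$, then $\tilde w(y)$ is killed by the logarithm, so it is a torsion point. These points form a finitely generated $\ZZ_p$-module, so there is $c$ such that $\tilde w(\phi^cy)=0$ for all $w \in T_pS$. By \eqref{zyj}, $z_{y,-c}(\bg)=0$ whenever $g_n \in H_n$ for all $n$. This holds for every ultrafilter, and the set of zeroes of $\omega$ is stable under $G_K$. With lemma \ref{filt}, this is the hypothesis of lemma \ref{classical}. The rest follows from corollary \ref{atmost}.
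\end{proof}

Let $t=\tau\omega$, and view $\alpha$ as a map $\frg \to F$, so that $\nabla_\xi u=\alpha(\xi)t$. We have $\phi(t)=P'(u)t$. The group $H$ acts on $t$ by a character $\psi : H \to F^\times$, which is also its action on $\frg/\frh=F$. Let $N_P=P''/P'$, and let $\{P\}=N_P'-N_P^2/2$ be the Schwarzian derivative of $P$. Take $I=[r,dr]$ with $dr \leq r_0$, and let $W=\BB_I^{G_L}$.

\begin{prop}\label{schwarz}
There is $s \in W$ such that $(\phi-1)s=\{P\}(u)t^2$ and $g(s)=\psi(g)^2s$ for $g \in H$.
\end{prop}

\begin{proof}
We first observe that a cocycle $c$ with values in $W$ is differentiable as soon as $(\phi-1)c$ is. Indeed, by (P1), $\phi-1$ is a closed embedding on $W/K$. So $c(g')$ is the sum of a linear function of $\log g'$ with values in $W$, an element of $K$, and $o(|\log g'|)$. Since $g-1$ kills $K$, lemma \ref{second} applies.

The elements $g(t)/t$ are units of $W$, and $(\phi-1)\log(g(t)/t)=\log(P'(gu)/P'(u))$ for $g$ near $1$. Hence $t$ is differentiable. Choose $\xi_0$ with $\alpha(\xi_0)=1$, and let $\sigma=\nabla_{\xi_0}t/t \in W$. We have $(\phi-1)\sigma=N_P(u)t$, so $\sigma$ is differentiable as well, and $(\phi-1)\nabla_{\xi_0}\sigma=N_P'(u)t^2+N_P(u)\sigma t$. The element $s=\nabla_{\xi_0}\sigma-\sigma^2/2$ then satisfies the first equation. By (P1), $K+Ks$ is an extension of $\psi^2$ by the trivial representation of $H$. We must split it, and it is enough to do so over $\frh$.

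Following \cite{GS}, let $\frh_{-1}=\frg$, $\frh_0=\frh$ and $\frh_{i+1}=\{\xi \in \frh_i : [\xi,\frg] \subset \frh_i\}$. The graded Lie algebra $\oplus\, \gr_i$ embeds in the polynomial vector fields on the $\Qp$-vector space $\gr_{-1}=F$. More precisely, iterated brackets embed $\gr_i$ in the symmetric $\Qp$-multilinear maps $F^{i+1} \to F$. As $\gr_0$ acts by elements of $F$, these maps are $F$-linear in the last variable, and hence in all. So $\gr_i \subset F \cdot x^{i+1}d/dx$.

If $\gr_2 \neq 0$, then $\gr_1 \neq 0$, and bracketing with $\gr_1$ shows that $\gr_i \neq 0$ for all $i$. This is impossible, so $\frh_2=\frh_3$ is an ideal of $\frg$ contained in $\frh$. It is the Lie algebra of a subgroup of $H$ that is normalized by an open subgroup of $G$. This subgroup fixes $u$, and therefore also $t$, $\sigma$ and $s$. So $\frh$ acts on $K+Ks$ through $\frh/\frh_2$.

If $\gr_0=0$, then $\frh=\frh_2$ and we are done. Otherwise, choose $\zeta \in \frh$ with $d\psi(\zeta) \neq 0$. If $\gr_1 \neq 0$, then $\gr_0 \supset [\gr_1,F]=F$, and we take $d\psi(\zeta)=1$. The operator $\mathrm{ad}\,\zeta$ is $0$ on $\gr_0$ and $-1$ on $\gr_1$. Add a constant to $s$ so that $\zeta s=2d\psi(\zeta)s$, and write $\xi s=2d\psi(\xi)s+\kappa(\xi)$ for $\xi \in \frh$. Then $\kappa([\zeta,\xi])=-2d\psi(\zeta)\kappa(\xi)$. Since $-2d\psi(\zeta)$ is not an eigenvalue of $\mathrm{ad}\,\zeta$ on $\frh/\frh_2$, we have $\kappa=0$.
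\end{proof}

The formula $s=\phi(s)-\{P\}(u)t^2$ extends $s$ to all radii $\leq dr$. The quotient $\Omega=-s/t^2$ is fixed by $G_{K_\infty}$, and
\begin{equation}\label{omeq}
\Omega=P'(u)^2\phi(\Omega)+\{P\}(u).
\end{equation}

\begin{prop}\label{descent}
The element $\Omega$ is the value at $u$ of a meromorphic function $\Omega(T)$ on the annulus $0<v(T) \leq r$. Its poles have order $\leq 2$ and lie in $\Sigma$.
\end{prop}

\begin{proof}
Let $Q$ be the product of the distinct $Q_y$, for $y$ special of radius in $\mathopen]r/d,r]$. By lemma \ref{divides}, $Q(u)$ vanishes only at these $\delta$ points, and it divides $t=\nabla_{\xi_0}u$, so its zeroes are simple. The Newton polygon of $Q(u)$ then gives $v(Q(0))=\delta$. Let $\Pi=\prod_{n \geq 0} Q(P^{\circ n}(T))/Q(0)$. In radius $\leq r$, the elements $\Pi(u)$ and $t$ have the same divisor. Hence $\Omega_1=\Pi(u)^2\Omega$ lies in $\BB_J^{G_{K_\infty}}$ for all $J \subset \mathopen]0,r]$, and
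\begin{equation}\label{omone}
\Omega_1=a(u)\phi(\Omega_1)+\Pi(u)^2\{P\}(u), \quad \text{with } a=(P'Q/Q(0))^2 \in \OO_K\dcroc{T}.
\end{equation}
We have to show that $\Omega_1$ is a Laurent series in $u$.

Write $i \in \ZZ[1/p]$ as $\sum_{n \geq 0} i_nd^{-n}$, with $i_0 \in \ZZ$ and $0 \leq i_n<d$ for $n \geq 1$, and let $u^{(i)}=\prod_n \phi^{-n}(u)^{i_n}$. We have $v_{r'}(u^{(i)}/[\ubar^i]-1) \geq 1-r$ for $r' \leq r$. By (P2), the $u^{(i)}$ also form an orthogonal basis, and we write $\Omega_1=\sum c_iu^{(i)}$ with $c_i \in K$. For the same reason, the $u^{(i)}$ with $i \in d^{-n}\ZZ$ form a basis of the closure $\calR_n$ of $K[\phi^{-n}(u)^{\pm 1}]$. Let
\[ \Delta_n(r')=\inf_{i \notin d^{-n}\ZZ}(v(c_i)+ir'), \]
which measures the distance from $\Omega_1$ to $\calR_n$ for $v_{r'}$. Since $\calR_n$ is a ring containing $\calR_0$, and $\phi(\calR_{n+1})=\calR_n$, equation \eqref{omone} gives $\Delta_n(r') \geq \Delta_{n+1}(dr')$. Therefore $\Delta_0(r/d^n) \geq \Delta_n(r) \to +\infty$. If some $c_i$ with $i \notin \ZZ$ were nonzero, $\Delta_0(r/d^n)$ would be bounded above. Hence $\Omega_1 \in \calR_0$.
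\end{proof}

\begin{theo}\label{caseb}
If $h_F=1$, then (b) holds.
\end{theo}

\begin{proof}
By lemma \ref{zeroes}, only the condition on $m(z)$ remains to be proved. By \eqref{omeq}, near the boundary of $D$ we have
\begin{equation}\label{invar}
\Omega=(P')^2 \cdot (\Omega \circ P)+\{P\}.
\end{equation}
So $\Omega$ is $1/d$ times the trace along $P$ of $(\Omega-\{P\})/(P')^2$. If $\Omega$ is meromorphic for $v(T) \leq r'$, this trace is meromorphic for $v(T) \leq \min(dr',r'+1)$. By induction, $\Omega$ extends meromorphically to $D \setminus \{0\}$, and \eqref{invar} still holds.

We claim that the poles of $\Omega$ do not accumulate at $0$. Let $z \notin \Lambda$ be a pole with $v(z)>r$. Each backward orbit of $z$ meets the annulus $r/d<v(T) \leq r$ exactly once. For $x \neq 0$, we have $v(x)=\sum_{P(x')=x} \deg_{x'}P \cdot v(x')$. Counted with multiplicity, the iterated preimages of $z$ in this annulus therefore have total valuation $v(z)$. Those whose orbit passes through a given critical point $x \notin \Lambda$ before reaching $z$ contribute at most $m(x)v(x)$, and there are finitely many critical points. The other ones are poles of $\Omega$ by \eqref{invar}, and they are counted once. Since $\Omega$ has finitely many poles in the annulus, $v(z)$ is bounded. As $\Lambda$ does not accumulate at $0$, the claim follows.

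If $P$ has a root $z \neq 0$, then $\Omega \circ P$ is meromorphic at $z$ by \eqref{invar}, so that $\Omega$ is meromorphic at $0$. A pole of order $>2$ would give poles of order $>2$ at all its iterated preimages, so there is none by proposition \ref{descent}. Write the coefficient of $(T-z)^{-2}$ in $\Omega$ as $(1-\Delta(z))/2$. Then \eqref{invar} gives
\[ \Delta(z)=(\deg_zP)^2 \cdot \Delta(P(z)). \]
Now let $z \notin \Sigma$ with $v(z) \leq r$, so that $\Delta(z)=1$. If $z \notin \Lambda$, then $\Delta(P^{\circ n}(z))=1$ for $n \gg 0$ by the claim, and $m(z)=1$. If $z \in \Lambda$, then $(\deg_zP^{\circ n})^2\Delta(0)=1$ for all $n \gg 0$. Hence $m(z)$ is finite and does not depend on $z$.
\end{proof}

Theorems \ref{casea} and \ref{caseb}, with propositions \ref{suffa} and \ref{suffb}, prove theorem \ref{thA}.

\section{Lubin-Tate characters and examples}\label{examples}

\begin{proof}[Proof of theorem \ref{thB}]
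By \S\ref{affine}, it remains to compute $\eta$ in case (b), and we may pass to an iterate. The extension is of Lie type, so theorem \ref{thD} applies. By lemma \ref{divides}, the elements of $\tau V$ vanish at the special points, and so they lie in the line $K \cdot t$ of proposition \ref{suffb}. Thus $G_K$ acts on $V$ through a commutative group, which is then contained in the commutant $F$. Since $V$ is irreducible, $h_F=1$, and we can use lemma \ref{zeroes}.

Let $y=(\rho,i)$ be special, and let $f$ be given by lemma \ref{classical}. We have $f \circ P=P^\rho \circ f$, since both sides agree at infinitely many $u_n$. The point $f(0) \in D$ is fixed by $P^\rho$, so it is $0$. The series $f$ and $f'$ have finitely many zeroes. If $P'(0) \neq 0$, then $\rho(P'(0))=P'(0)^{\deg_0 f}$, so that $\deg_0 f=1$. By comparing local degrees in $f \circ P^{\circ l}=(P^\rho)^{\circ l} \circ f$, we see that for $n \gg 0$, the function $\nu$ of $P^\rho$ takes the value $\nu(u_n)=\nu(u_0)$ at $f(u_n)$. Hence $\nu=\nu(u_0)$ at all points of $\Sigma$ of valuation $\leq r_0$.

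By \eqref{weq}, and since the zeroes of the $Q_y(u)$ are simple, $t^{m_0}w(u)/\omega^{m_0\nu(u_0)}$ is a unit of $\BB_I$. It is an eigenvector of $\phi$, and its eigenvalue is in $\OO_K^\times$ by (P3). By (P1), it belongs to $\widehat{K^{\unr}}$. Now \eqref{etaper} shows that $\eta^{m_0}=\chi_F^{m_0\nu(u_0)}$ on inertia.
\end{proof}

\begin{rema}\label{galois}
Suppose that $K_\infty/K$ is Galois, so that its group is an abelian Lie group. Then $G_{K_\infty}$ fixes $\tau V$, and so acts on $V$ by scalars. The Lie algebra of the image of $G_K$ in $\mathrm{GL}(V)$ is nilpotent and reductive, hence abelian. So $h_F=1$ and (b) holds. The normal subgroup $G_{K_\infty}$ fixes the whole orbit of $0$ in $K$, so $\eta$ is trivial on it. If $\nu(u_0)=0$, the proof above shows that $\eta$ is unramified and sends Frobenius to $c_w \geq 2$, which is then impossible. So $\nu(u_0)>0$, and by comparing dimensions, $K_\infty$ is finite over the field cut out by $\eta$. Up to finite extensions, this is the description of $K_\infty$ by a relative Lubin-Tate character given in \cite{B16}.
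\end{rema}

\begin{proof}[Proof of theorem \ref{thC}]
If (a) holds, then $P'(0) \neq 0$ by comparing lowest terms. Moreover the critical values of all the $P^{\circ Nn}$ are critical values of $f$, so that the critical points of $P$ have finite orbits and lie in $\Lambda$. This will rule out (a) in both families.

(1) We have $v(\beta)=1$. Take $P=(T+\beta)^p-\beta^p$ and $u_0=x_0-\beta$. Then $\delta=1$, and the only critical point is $-\beta$. The nonzero elements of $\Lambda$ have valuation $\leq 1+1/(p-1)$, and $P(-\beta)=-\beta^p$. So $-\beta \in \Lambda$ only if $p=2$ and $\beta=2$, that is, if $c=-2$. Hence $-\beta \notin \Lambda$ and (a) fails. The points with $m(z)>1$ are the iterated preimages of $-\beta$. By comparing valuations, one of them lies in $\Sigma$ only if $u_0=-\beta$, and then they all do. So (b) holds if and only if $x_0=0$, and theorem \ref{thA} gives the first claim.

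Suppose that $x_0=0$, and let $\ell_u=\Log(u) \in \BB_{\mathrm{cris}}^+$. We have $\phi(\ell_u)=P'(0)\ell_u$ and $v(P'(0))=p$. Since $\Log'$ vanishes to order $p-1$ at $u_0$, each $g(\ell_u)-\ell_u$ vanishes to order $\geq p$ at $\theta$. By (P1) and (P3), it lies in $\Qp \cdot \omega_p$, where $\omega_p$ is the $p$-th power of the cyclotomic period times a suitable element of $\widehat{\Qp^{\unr}}$. The span of $\ell_u$ and $\omega_p$ is therefore a crystalline extension of $\Qp$ by an unramified twist of $\Qp(p)$.

If $g$ fixes $\ell_u$, then $\Log(\phi^n(gu))=\Log(\phi^n(u))$ for all $n$, so $gu=u$ because $\Log$ is injective near $0$. This representation thus cuts out the Galois closure of $K_\infty$, whose group embeds in the affine group of $\Qp$, with a linear part of infinite order. If its dimension were $1$, an open subgroup would fix $\ell_u-a\omega_p$ for some $a \in \Qp$. This element would be algebraic over $\Qp$, and hence zero as $v(P'(0))>0$. Applying $\theta$ would give $\Log(u_0)=0$, which is false since $u_0 \notin \Lambda$.

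(2) We have $P'=T^{j-1}(T-\pi)^{d-j-1}(dT-j\pi)$. Hence $\delta=1$, $P'(0)=0$, and the critical points in $D$ lie in $\{0,\pi\} \subset \Lambda$. Since $\Lambda=\{0\} \cup \Sigma$, condition (b) holds, with $m_0=1$ and $\nu(u_0)=0$. By the proof of theorem \ref{thB}, $\eta$ is unramified, so that inertia acts by translations.
\end{proof}

\end{document}
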